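\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[defn]{Observation}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\out}[1]{\langle #1\rangle}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\sgn}{sgn}

\title{Termination of Dynamic Flows with Adaptive Route Choice Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{instantaneous dynamic equilibrium (IDE)} of the fluid queueing model, particles re-plan at every node and take a route that is shortest with respect to the present queues. With one sink, every IDE flow of finite volume terminates, and one such flow can be computed in finitely many efficient steps. We prove that with two sinks IDE flows can simulate arbitrary computations. Our results are:
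\begin{enumerate}
\item termination is undecidable, even on one fixed planar two-sink network with unit capacities and unit transit times, for a fixed flow volume and a unique IDE,
\item termination fails on a single two-way ring road, so that a graph class closed under subdivision guarantees termination only if it consists of forests,
\item there is a planar two-sink instance in which every IDE flow has infinitely many phases within bounded time,
\item computing a single phase (an IDE thin flow) is PPAD-complete, already for planar two-sink networks.
\end{enumerate}
Items 2 and 4 answer questions of Graf, Harks and Sering. Item 3 shows that the finite algorithm of Graf and Harks for one sink has no counterpart for two sinks.
\end{abstract}

\section{Introduction}

A driver who follows a navigation device reacts to the congestion that is reported now and may change the route at every intersection. Graf, Harks and Sering~\cite{GHS} formalized this behavior within the queueing model of Vickrey~\cite{Vickrey}. Every edge $e$ of a directed graph has a transit time $\tau_e$ and a capacity $\nu_e$, and inflow in excess of the capacity waits in a queue. The current length of an edge is its transit time plus its current waiting time. A flow over time is an \emph{instantaneous dynamic equilibrium (IDE)} if particles only enter edges that begin a currently shortest path to their destination.

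The first thing to ask of a routing rule is that travelers arrive. For IDE flows this is not automatic, since a particle that keeps revising its plan can run in circles. It was shown in~\cite{GHS} that everybody arrives if there is a common destination, and that there is a two-sink network in which the flow cycles periodically forever. One would therefore like to know \emph{which} multi-sink instances terminate, how long they take, and how their equilibria can be computed.

We show that the first two questions have no effective answer. A fixed amount of flow, heading for two destinations in a fixed planar network, can act as a universal computer, and it arrives exactly if the computation halts. The same method shows that the known approach to computing multi-sink IDE flows is neither finite nor, unless PPAD is easy, efficient in a single step.

\subsection{An Example}

Consider the left graph in Figure~\ref{fig:cells} with unit capacities. Let the path $v,x,w$ have transit time $11$ and the path $v,y,w$ transit time $9$. A pulse of rate $1$ passes $v$ during $[0,10)$. Suppose that congestion elsewhere sends the particles via $x$ until some time $z\in[2,8]$ and via $y$ afterwards. The two parts reach $w$ during $[11,z+11)$ and $[z+9,19)$. They overlap, so the queue on $wv$ grows from $0$ to $2$ during $[z+9,z+11]$. This queue releases flow at rate $1$ exactly during $[11,21)$, whatever the value of $z$.

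The number $z$ is thus visible to the whole network as the moment at which a queue rises, while the pulse is restored and can be used again. Now let a path traverse the edges $wv$ of two such gadgets, with switching times satisfying $|z_1-z_2|<2$. Its waiting time passes the value $2$ at time $10+(z_1+z_2)/2$. Particles that compare this path with a suitable alternative therefore switch at a time that encodes the average of $z_1$ and $z_2$. We will obtain all linear maps and a saturation in this way. The same queues will also keep the particles from ever taking the paths they are comparing.

\begin{figure}[h]\centering
\begin{tikzpicture}[>=stealth,thick,n/.style={circle,draw,inner sep=1pt,minimum size=6mm}]
\foreach \i/\s in {1/0,2/7}{
\begin{scope}[xshift=\s cm]
\node[n](w\i) at (0,0){$w$}; \node[n](v\i) at (3,0){$v$};
\node[n](x\i) at (1.5,1){$x$}; \node[n](y\i) at (1.5,-1){$y$};
\draw[->,ultra thick](w\i)--(v\i); \draw[->](v\i)--(x\i);
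\draw[->,dashed](x\i)--(-1,1); \draw[->,dashed](y\i)--(-1,-1);
\draw[->,dotted](-1,0)--(w\i); \draw[->,dotted](v\i)--(4,0);
\end{scope}}
\draw[->](v1)--(y1); \draw[->](x1)--(w1); \draw[->](y1)--(w1);
\draw[->](w2)--(y2);
\end{tikzpicture}
\caption{A pulse cell (left) and a relay cell (right). The dashed paths lead to the sink of the flow in the cell. The dotted path leads to the other sink.}\label{fig:cells}
\end{figure}

\subsection{Related Work}

Route choice based on instantaneous travel times has a long history in transportation science, see Ran and Boyce~\cite{RB}. The model used here is that of Graf, Harks and Sering~\cite{GHS}, see also the monograph of Graf~\cite{Graf}. They construct IDE flows phase by phase. Each phase is given by an \emph{IDE thin flow}, an analogue of the thin flows that describe equilibria with full information~\cite{KS,CCL}. For one sink a phase is found by water filling, and for several sinks by a fixed point argument. They ask whether finitely many phases suffice, whether multi-sink thin flows can be computed efficiently, and whether termination is guaranteed in classes such as planar or series-parallel graphs.

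Later progress on these topics concerns a single sink. For this case, Graf and Harks proved that finitely many phases suffice and that several questions about the existence of IDE flows with extra properties are NP-hard~\cite{GHfinite}. They also bounded the termination time and the price of anarchy by $\mathcal{O}(U\tau(G))$, where $U$ is the flow volume and $\tau(G)$ the sum of the transit times~\cite{GHpoa}. Senge~\cite{Senge} recently reported that single-sink IDE flows have bounded queues under constant inflow below the minimum cut. To our knowledge, no undecidability result for IDE flows was known, and the three questions above were open for several sinks.

Gamarnik and Katz~\cite{GK} proved that stability of multiclass queueing networks under buffer priority policies is undecidable. There, the reduction prescribes routes and priorities, and buffers of unbounded size provide the memory. Here all queues are FIFO, particles choose their own routes, and the total volume is fixed.

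We use several ideas from earlier work. A gadget made of two cycles with a common bottleneck, and two groups of such gadgets observing each other, are the basis of the non-termination example in~\cite[Section~6]{GHS}. Computing weighted sums through the time at which a sum of ramps crosses a threshold is due to Maass~\cite{Maass96,Maass97}, in the setting of spiking neurons. The universality of saturated linear systems is due to Siegelmann and Sontag~\cite{SS}. The spiral in Section~\ref{sec:zeno} is a classical example from the theory of discontinuous differential equations, see Filippov~\cite{Filippov}.

\subsection{Our Results}

Our basic tool (Lemma~\ref{lem:wiring}) connects small gadgets so that the route choice in each is governed by a prescribed integer combination of queue lengths in other gadgets. The resulting network is planar and has two sinks, however the gadgets depend on each other.

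With it we show that the unique IDE of a planar two-sink network can exactly simulate the iteration of any rational saturated linear map (Theorem~\ref{thm:simulation}). No flow is lost during the simulation, and a halting signal releases all of it. This gives our main result: termination is undecidable on a fixed planar network with unit capacities and transit times (Theorem~\ref{thm:main}). Consequently, even among terminating instances, neither the termination time nor the price of anarchy is bounded by a computable function of $U$ and $\tau(G)$ (Corollary~\ref{cor:bound}). In general networks, undecidability holds for just two commodities with a common source and constant inflow rates on one interval (Corollary~\ref{cor:source}).

Next we consider restricted graph classes with any number of sinks. We give a non-terminating instance on a cycle whose edges can be used in both directions (Theorem~\ref{thm:ring}). This graph is outerplanar and, as an undirected graph, series-parallel. Among classes closed under subdivision, only classes of forests guarantee termination (Corollary~\ref{cor:classes}).

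Finally we turn to computation over a bounded horizon. We give a planar two-sink instance in which the phases of every IDE accumulate at time $3/2$ (Theorem~\ref{thm:zeno}), and we prove that finding an IDE thin flow is PPAD-complete (Theorem~\ref{thm:ppad}). By the single-sink results quoted above, the number two is optimal in all our two-sink theorems.

\section{The Flow Model}

We use the model of~\cite{GHS}. A \emph{network} is a finite directed graph $G=(V,E)$ with capacities $\nu_e>0$ and transit times $\tau_e>0$. An \emph{instance} also has a finite set $I$ of commodities. Commodity $i$ has a source $s_i$, a sink $t_i$ reachable from $s_i$, and an inflow rate $u_i\colon\IR_{\ge0}\to\IR_{\ge0}$. All our inflow rates are right-continuous step functions with bounded support. We write $U$ for their total integral and $\tau(G)\coloneqq\sum_e\tau_e$.

A flow over time consists of edge inflow rates $f^+_{i,e}\ge0$ and edge outflow rates $f^-_{i,e}\ge 0$, with sums $f_e^+$ and $f_e^-$ over all commodities. Conditions on rates are required for almost all times, and we identify flows that agree almost everywhere. The inflow of commodity $i$ into a node $v\ne t_i$ is
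\[b_{i,v}(\theta)\coloneqq\sum_{e\in\delta^-_v}f^-_{i,e}(\theta)+\one_{v=s_i}\,u_i(\theta).\]
Flow leaves the network at its sink, so we put $b_{i,t_i}\coloneqq0$. A flow is \emph{feasible} if the following holds. First, $\sum_{e\in\delta_v^+}f^+_{i,e}=b_{i,v}$ for all $i$ and $v$. Second, the queue lengths $q_e$ start at $0$, we have $f_e^-=0$ on $[0,\tau_e)$, and
\begin{equation}\label{eq:queue}
q_e'(\theta)=\begin{cases}f_e^+(\theta)-\nu_e&\text{if }q_e(\theta)>0,\\ \max\{f_e^+(\theta)-\nu_e,0\}&\text{otherwise,}\end{cases}
\qquad f_e^-(\theta+\tau_e)=f_e^+(\theta)-q_e'(\theta).
\end{equation}
Third, queues are FIFO: a particle entering $e$ at time $\theta$ leaves it at time $\theta+c_e(\theta)$, where
\[c_e(\theta)\coloneqq\tau_e+q_e(\theta)/\nu_e .\]
In particular, the inflow rates of $e$ before time $\theta$ determine its outflow rates before time $\theta+\tau_e$.

The \emph{length} of a path at time $\theta$ is the sum of its values $c_e(\theta)$. It is continuous in $\theta$. An edge $e\in\delta^+_v$ is \emph{active} for commodity $i$ at time $\theta$ if it is the first edge of a shortest $v$-$t_i$ path. The set of these edges is denoted by $E^i_\theta$. Since transit times are positive, shortest paths are simple and $E_\theta^i$ is acyclic.

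\begin{defn}
A feasible flow is an \emph{IDE} if $f^+_{i,e}(\theta)>0$ implies $e\in E_\theta^i$. It \emph{terminates} if the whole volume $U$ has reached the sinks at some finite time. The least such time is its \emph{termination time}.
\end{defn}

A function is \emph{right-constant} if for every $\theta$ it is constant on some interval $[\theta,\theta+\varepsilon)$. Every instance has an IDE with right-constant rates~\cite[Theorem~5.5]{GHS}. A \emph{phase} is a maximal interval on which all edge inflow rates are constant. As no particle spends more than $\tau_e+U/\nu_e$ on one traversal of $e$, we have the following.

\begin{obs}\label{obs:acyclic}
A feasible flow terminates if, from some time on, each commodity only enters edges of a fixed acyclic subgraph. The subgraph may depend on the commodity.
\end{obs}

In our constructions we write down a flow, check that it is an IDE, and then deduce that there is no other. Call a node $v$ \emph{decided} at time $\theta$ if every commodity $i$ with $b_{i,v}(\theta)>0$ has exactly one active edge in $\delta_v^+$. Call it \emph{light} at time $\theta$ if $q_e(\theta)=0$ and $\sum_i b_{i,v}(\theta)\le\nu_e$ for all $e\in\delta_v^+$.

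\begin{lemma}\label{lem:unique}
Let $f$ be an IDE with right-constant rates. Suppose that every node is decided or light at all times, and decided at almost all times. Then $f$ is the only IDE.
\end{lemma}

\begin{proof}
Let $g$ be a different IDE, and let $\theta^*<\infty$ be maximal such that the edge inflow rates of $f$ and $g$ agree on $[0,\theta^*)$. Then the queues agree at $\theta^*$. For small $\varepsilon>0$, the node inflows $b_{i,v}$ of both flows are equal and constant on $J\coloneqq[\theta^*,\theta^*+\varepsilon)$. By continuity we may also assume that edges which are inactive at $\theta^*$ stay inactive on $J$ in both flows.

If $v$ is decided at $\theta^*$, both flows therefore send the same rates into the edges of $\delta_v^+$ during $J$. If $v$ is light at $\theta^*$, these edges have no queue during $J$ in either flow. Hence all queues agree on $J$, and so do the active edges. Since every node is decided almost everywhere, the edge inflow rates agree on $J$. This contradicts the choice of $\theta^*$.
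\end{proof}

\section{Circuits in Planar Two-Sink Networks}\label{sec:wiring}

A \emph{cell} is a copy of one of the two graphs in Figure~\ref{fig:cells}. A \emph{pulse cell} has the edges $wv,vx,vy,xw,yw$, and a \emph{relay cell} has the edges $wv,vx,wy$. Transit times and capacities are positive integers. The edge $wv$ has capacity $1$ and is called the \emph{measured edge}. Its queue length in cell $C$ is denoted by $q_C$.

\begin{defn}
A \emph{circuit} consists of finitely many \emph{units} and finitely many cells. Each unit $m$ has a color in $\{1,2\}$ and an integer \emph{bias} $\beta_m$. Each cell $C$ has a sign $\epsilon_C\in\{+1,-1\}$ and is assigned two units of different colors, its \emph{controller} and its \emph{reader}. A cell has the color of its controller. The \emph{signal} of a unit $m$ is
\[\Delta_m\coloneqq\beta_m+\sum_{C\text{ read by }m}\epsilon_C\,q_C .\]
\end{defn}

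Flow that starts in a cell of color $c$ will have the sink $t_c$, and we call it flow of color $c$.

\begin{lemma}\label{lem:wiring}
Given a circuit and $Q\in\IN$, one can construct in polynomial time a planar network with sinks $t_1,t_2$ that contains the cells as disjoint subgraphs. All other edges, called \emph{wires}, have capacity $1$ and integer transit time larger than $Q$. For every cell $C$ of color $c$ there are paths $P_x$ and $P_y$ from its nodes $x$ and $y$ to $t_c$, made of wires and measured edges of cells of the other color, such that the following holds whenever $\sum_eq_e\le Q$.
\begin{enumerate}
\item[(a)] Every shortest path from a node of $C$ to $t_c$ runs inside $C$ to $x$ or $y$ and then follows $P_x$ or $P_y$, respectively.
\item[(b)] From an inner node of $P_x$ or $P_y$, the only shortest path to $t_c$ is the rest of that path.
\item[(c)] If no wire has a queue, the length of $P_x$ minus the length of $P_y$ is the signal of the controller of $C$.
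\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the wires.} For now, regard each cell as a point. Give the cells of color $1$ distinct positive abscissae and those of color $2$ distinct negative abscissae. Place $t_1$ to the left and $t_2$ to the right of all cells.

For each unit $m$ of color $1$, add two nodes $m^+$ and $m^-$ with abscissa $0$. For every cell controlled by $m$, add a wire from its node $x$ to $m^+$ and a wire from its node $y$ to $m^-$. From $m^+$, lead a \emph{chain} of wires through all cells of sign $+1$ read by $m$, from right to left, and then to $t_1$. The chain enters each of these cells at $w$ and leaves it at $v$. If there is no such cell, the chain is a single wire. Do the same for $m^-$ and the sign $-1$. These are the wires of color $1$, and they all point to the left. The wires of color $2$ are defined symmetrically. They point to the right, and their chains end at $t_2$.

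\emph{Step 2: a planar drawing.} We first draw only the wires of color $1$, choosing the ordinates of the cells freely. Each cell is controlled or read by exactly one unit of color $1$. Give each such unit $m$ its own horizontal strip. Put the cells controlled by $m$ on the middle line of the strip, $m^+$ and its chain on a line above it, and $m^-$ and its chain on a line below it. Draw the wires into $m^\pm$ as straight segments. Continue all chains horizontally to a common vertical line to the left of all cells, and from there straight to $t_1$. This drawing has no crossings, and every wire is the graph of a piecewise linear function.

The cells have distinct abscissae, so a map $(X,Y)\mapsto(X,Y-g(X))$ with piecewise linear $g$ moves all of them onto the horizontal axis. It preserves both properties of the drawing. Treat color $2$ in the same way and superimpose the two drawings. After a small perturbation, wires meet only at common ends or in proper crossings of two wires of different colors. The number of crossings is polynomial.

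At a cell of color $1$, the wires at $x$, $y$ and $w$ lie on the left and the wire at $v$ lies on the right. By introducing one more crossing of different colors if necessary, we let the wire at $w$ arrive between the other two. The cyclic order is then $x,w,y,v$, so the point can be replaced by the drawing in Figure~\ref{fig:cells}. Cells of color $2$ are symmetric. Finally, turn each crossing into a node, and call the pieces wires again. The graph is now planar.

\emph{Step 3: transit times.} Let $h(z)\in\IN$ be the rank of the abscissa of node $z$, where the four nodes of a cell share the abscissa of the cell. Then $h$ strictly decreases along wires of color $1$ and strictly increases along wires of color $2$. A wire $e=zz'$ gets the transit time
\[\tau_e\coloneqq M\,|h(z)-h(z')|+o_e .\]
The offset $o_e$ is $0$ unless $e$ is the last wire of a chain. Call the sum of this last offset and the transit times of the measured edges on a chain its \emph{surplus}. We choose non-negative integer offsets such that, for every unit $m$, the surplus of the chain from $m^+$ minus that of the chain from $m^-$ equals $\beta_m$. Then we choose an integer $M$ larger than the sum of $Q$, all offsets and all transit times within cells.

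For a cell with controller $m$, let $P_x$ be the path from $x$ to $m^+$ and along its chain, and let $P_y$ be the path from $y$ to $m^-$ and along its chain. The terms containing $M$ sum to $M|h(x)-h(t_c)|$ on both paths, which proves~(c).

For (a) and (b) let $c=1$. A simple $z$-$t_1$ path without wires of color $2$ has length less than $M(h(z)-h(t_1))+M$. A path using such a wire has length at least $M(h(z)-h(t_1))+2M$. From all nodes in (a) and (b) there is a path of the first kind, so shortest paths avoid wires of color $2$. Such a path can leave $C$ only at $x$ or $y$. After that it has no choice. Indeed, crossings and the nodes $m^\pm$ have just one outgoing wire of color $1$. A cell of color $2$ is entered at $w$, can only be left at $v$, and contains no simple $w$-$v$ path other than its measured edge.
\end{proof}

We will always take $Q\ge U$, so that the condition $\sum_eq_e\le Q$ holds at all times.

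\section{Termination of IDE Flows in Two-Sink Networks}\label{sec:undecidable}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
There are a planar network in which all capacities and transit times equal $1$, a set of commodities with two sinks in total, and a computable sequence $(u^\mu)_{\mu\in\IN}$ of inflow rate vectors with the following properties.
\begin{enumerate}
\item The inflow rates are step functions with values in $\{0,1,2\}$ and rational breakpoints. They are supported in a common bounded interval, and the volume of each commodity is independent of $\mu$.
\item For every $\mu$ there is exactly one IDE. It has finitely many phases in every bounded interval.
\item The set of all $\mu$ for which this IDE terminates is undecidable.
\end{enumerate}
\end{theorem}

Let $\sat_d(s)\coloneqq\max\{-d,\min\{d,s\}\}$, applied to vectors coordinatewise. A \emph{saturated linear system} is given by $A\in\IQ^{n\times n}$ and $\xi^0\in([-1,1]\cap\IQ)^n$. Its trajectory is
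\[\xi^{j+1}\coloneqq\sat_1(A\xi^j),\qquad j=0,1,2,\dots\]
We call the system \emph{flagged} if $\xi^j_n\in\{0,1\}$ for all $j$, and we say that it \emph{halts} at the first $j$ with $\xi_n^j=1$. Any system becomes a flagged one that never halts by appending a zero coordinate. Theorem~\ref{thm:main} will follow from a simulation of these systems.

\begin{theorem}\label{thm:simulation}
From a flagged system $(A,\xi^0)$ one can compute a planar two-sink instance with unit capacities and transit times, integers $D,H$, and edges $e_1,\dots,e_n$ such that the following holds.
\begin{enumerate}
\item The instance has a unique IDE, with finitely many phases in every bounded interval.
\item For all $j$, up to the halting step if there is one, $q_{e_i}((2j+1)H)=D-\xi^j_i$.
\item If the system halts, the IDE terminates. Otherwise no flow ever reaches a sink.
\end{enumerate}
The inflow rates take values in $\{0,1,2\}$ and are supported in $[1,2H)$. Their breakpoints are rational, and integral if $\xi^0$ is. Everything except these breakpoints depends only on $A$, including the volume of each commodity.
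\end{theorem}

\subsection{The Construction}

For $1\le i,l\le n$ put $\alpha_{il}\coloneqq2A_{il}$. Put $\alpha_{0n}\coloneqq-4$ and $\alpha_{0l}\coloneqq0$ for $l<n$. Define
\[\lambda_i(\xi)\coloneqq\sum_{l=1}^n\alpha_{il}\xi_l\quad(0\le i\le n),\qquad D\coloneqq2+\Big\lceil\max_{0\le i\le n}\sum_{l=1}^n|\alpha_{il}|\Big\rceil\ge6,\qquad H\coloneqq10D .\]
Let $N\ge21D$ be an integer such that all $N\alpha_{il}$ are integers. We also set $\xi_0^j\coloneqq0$ for all $j$.

\paragraph{Units and cells.}
The circuit has units $L_0,\dots,L_n$ of color $1$, which evaluate the linear forms $\lambda_i$, and units $S_0,\dots,S_n$ of color $2$, which saturate. The units $L_0$ and $S_0$ serve as a clock. All cells are pulse cells with unit capacities. A cell has a \emph{width} $d$ and a \emph{lead} $a$, which depend on its controller:
\[
\begin{array}{c|ccc}
\text{controller}&L_0&L_1,\dots,L_n&S_0,\dots,S_n\\\hline
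d&2&1&D\\
a&4&3D&3D
\end{array}
\]
Its transit times are
\[\tau_{wv}=10D-d,\quad\tau_{vx}=4D,\quad\tau_{xw}=6D+d,\quad\tau_{vy}=8D,\quad\tau_{yw}=2D-d .\]
So the way from $v$ to $w$ takes time $H+d$ via $x$ and time $H-d$ via $y$.

\paragraph{Signals.}
In the flow that we will describe, cells with the same controller $m$ have the same queue. We write $\out{m}\coloneqq q_C-d$ for any such cell $C$. We want the signals to be $\Delta_m=4D+N\varphi_m$, where
\begin{align}
\varphi_{L_i}&\coloneqq\out{S_0}+\sum_{l=1}^n\alpha_{il}\big(\out{S_l}-\out{S_0}\big)&&(0\le i\le n),\label{eq:phiL}\\
\varphi_{S_0}&\coloneqq\out{L_0},\qquad\varphi_{S_i}\coloneqq\out{L_0}+\out{L_i}&&(1\le i\le n).\label{eq:phiS}
\end{align}
If $\out{m'}$ has the coefficient $\gamma$ in $\varphi_m$, we therefore create $N|\gamma|$ cells with controller $m'$, reader $m$ and the sign of $\gamma$. The constant terms, which are integers, form the bias $\beta_m$. For each $i\ge1$ we add two more cells with controller $S_i$, reader $L_0$ and opposite signs. Their contributions cancel, and the measured edge of one of them is $e_i$.

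\paragraph{Inflows.}
Every cell has its own commodity. In a cell of color $1$, it enters at $v$ with rate $\one_{H+[-a,6D)}$. In a cell controlled by $S_i$, it enters at $w$ with rate
\begin{equation}\label{eq:start}
\one_{H+[-2D,\;\xi^0_i+D)}+\one_{H+[\xi_i^0-D,\;5D)} .
\end{equation}
In both cases the volume is $a+6D$. We apply Lemma~\ref{lem:wiring} with $Q\coloneqq U+2H$.

Finally, each edge $e$ may be replaced by a path of $\tau_e$ edges with unit capacity and transit time. Only the first of them can have a queue, and the new nodes offer no choice. This changes neither planarity nor the IDE flows, so we analyze the network before the replacement.

\subsection{The Simulation}

The \emph{window} of round $k$ is the time interval $kH+[-3D,14D]$. We say that a cell \emph{fires at $z$ in round $k$} if its flow reaches $v$ at rate $1$ during $kH+[-a,6D)$, the part arriving before $kH+z$ travels along $v,x,w,v$, and the rest travels along $v,y,w,v$.

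\begin{lemma}\label{lem:cell}
Let a cell $C$ fire at $z$ in round $k$, where $|z|\le D$ and $z\ge2d-a$. Then its flow returns to $v$ at rate $1$ during $(k+2)H+[-a,6D)$. On its way it forms a queue only on $wv$ and only within $(k+1)H+[-2D,7D]$. In the window of round $k+1$, this queue satisfies
\begin{equation}\label{eq:ramp}
q_C\big((k+1)H+s\big)-d=\begin{cases}\sat_d(s-z)&\text{for }s\le5D,\\ \sat_d(6D-s)&\text{for }s\ge5D.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Measure time from $(k+1)H$. The two parts reach $w$ during $[-a+d,z+d)$ and $[z-d,6D-d)$. The assumptions give $-a+d\le z-d$ and $z+d\le5D\le6D-d$. So the inflow rate of $wv$ is $1$ on $[-a+d,z-d)$, then $2$ on $[z-d,z+d)$, and then $1$ on $[z+d,6D-d)$. The queue grows from $0$ to $2d$ on $[z-d,z+d]$, is constant until $6D-d$, and runs empty at $6D+d$. This is \eqref{eq:ramp}. Flow is released at rate $1$ exactly during $[-a+d,6D+d)$, and adding $\tau_{wv}=H-d$ gives the arrival times at $v$. All other edges receive rate at most $1$.
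\end{proof}

A cell will fire in every second round. The queues caused in rounds $k\pm2$ are shifted by $\pm20D$ and do not meet the window of round $k+1$. Note also that \eqref{eq:start} is exactly the inflow into $w$ that results from firing at $\xi_i^0$ in round $0$.

\begin{lemma}\label{lem:choice}
Suppose that no wire has a queue and that the controller of a cell has the signal $4D+N\varphi$. For the commodity of this cell, the only active edge
\begin{enumerate}
\item leaving $v$ is $vx$ if $\varphi<0$, and $vy$ if $\varphi>0$,
\item leaving $x$ is $xw$ if $\varphi\ge1$, and the first edge of $P_x$ if $\varphi\le0$,
\item leaving $y$ is $yw$ if $\varphi\le-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the lengths of $P_x$ and $P_y$. By Lemma~\ref{lem:wiring} we have $X-Y=4D+N\varphi$, and at each node only two simple paths compete. Their lengths are $4D+X$ and $8D+Y$ at $v$, they are $X$ and $24D+Y$ at $x$, and they are $Y$ and $16D-2d+X$ at $y$. The claims follow from $N\ge21D$.
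\end{proof}

We say that $\varphi_m$ \emph{triggers at $z$ in round $k$} if $|z|\le D$ and $\varphi_m(kH+s)$ is
\begin{equation}\label{eq:trigger}
\begin{aligned}
&<0\ \text{ for }s\in[-3D,z),&\qquad&>0\ \text{ for }s\in(z,6D),\\
&\ge1\ \text{ for }s\in[D,5D],&&\le-1\ \text{ for }s\in[7D,14D].
\end{aligned}
\end{equation}
When a cell fires at $z$, its flow passes $x$ at offsets in $4D+[-a,z)\subseteq[D,5D]$ and passes $y$ at offsets in $8D+[z,6D)\subseteq[7D,14D]$. By Lemma~\ref{lem:choice}, if $\varphi_m$ triggers at $z$, then firing at $z$ uses only active edges in the cells controlled by $m$. Moreover, the nodes $v,x,y$ are decided while this flow passes, except for $v$ at the single moment $kH+z$.

\begin{lemma}\label{lem:compute}
Let $\xi\in[-1,1]^n$ and $\xi_0=0$.
\begin{enumerate}
\item[(a)] If the cells of each $S_l$ fire at $\xi_l$ in round $k-1$, then each $\varphi_{L_i}$ triggers at $\lambda_i(\xi)$ in round $k$.
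\item[(b)] If $\xi_n=0$ and the cells of each $L_i$ fire at $\lambda_i(\xi)$ in round $k-1$, then in round $k$ the function $\varphi_{S_0}$ triggers at $0$, and $\varphi_{S_i}$ triggers at $\sat_1((A\xi)_i)$ for $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\lambda_i(\xi)|\le D-2$, and $\lambda_0(\xi)=0$ in~(b). So Lemma~\ref{lem:cell} applies to all cells that fire in round $k-1$, and we may insert \eqref{eq:ramp} into \eqref{eq:phiL} and \eqref{eq:phiS}.

(a) For $s\le5D$ we get
\[\varphi_{L_i}(kH+s)=\sat_D(s)+\sum_{l}\alpha_{il}\big(\sat_D(s-\xi_l)-\sat_D(s)\big).\]
For $|s|\le D-1$ nothing saturates, and this equals $s-\lambda_i(\xi)$. The sum over $l$ always has absolute value at most $D-2$. Hence the value is at most $-1$ for $s\le-(D-1)$ and at least $1$ for $D-1\le s\le5D$. For $s\ge5D$ all $\out{S_l}$ coincide, and the value is $\sat_D(6D-s)$. This gives \eqref{eq:trigger}.

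(b) Let $i\ge1$ and $\lambda\coloneqq\lambda_i(\xi)=2(A\xi)_i$. For $s\le5D$ we get
\[\varphi_{S_i}(kH+s)=\sat_2(s)+\sat_1(s-\lambda).\]
This function is non-decreasing, strictly increasing on $[-2,2]$, and at least $1$ for $s\ge2$. It vanishes at $\lambda/2$ if $|\lambda|\le2$, and at $\sgn\lambda$ otherwise. So its only zero is $\sat_1(\lambda/2)$. For $s\ge5D$ the value is $\sat_2(6D-s)+\sat_1(6D-s)$. This gives \eqref{eq:trigger}. For $S_0$, omit the second summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
We define a feasible flow $f$ and show that it satisfies the assumptions of Lemma~\ref{lem:unique}.

\emph{Case 1: the system does not halt.} For all $j\ge0$, let the cells of $S_i$ fire at $\xi_i^j$ in round $2j$, and let the cells of $L_i$ fire at $\lambda_i(\xi^j)$ in round $2j+1$. Round $0$ is replaced by the inflow \eqref{eq:start}. By Lemma~\ref{lem:cell}, every firing restores the pulse needed two rounds later. So $f$ is a feasible flow that never leaves the cells. Wires have no queues, and cells with the same controller have equal queues. Lemmas~\ref{lem:choice} and~\ref{lem:compute} show that $f$ is an IDE in which all nodes are decided at almost all times. The nodes $w$ have one outgoing edge and are always decided, and all other nodes are always light. Hence $f$ is the only IDE.

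\emph{Case 2: the system halts at step $J$.} Let $K\coloneqq2J+1$. We define rounds $0,\dots,K$ as before, and Lemma~\ref{lem:compute} still covers them. In round $K$ the cells of $L_0$ fire at $\lambda_0(\xi^J)=-4=-a$. So their whole pulse travels via $y$ and forms no queue. It returns to $v$ during $(K+2)H+[-8,6D-4)$.

Throughout the window of round $K+1$ we thus have $\out{L_0}=-2$ and $\out{L_i}\le1$ for $i\ge1$. Hence all $\varphi_{S_i}$ are negative. In this round we send all flow of color $2$ from $v$ to $x$ and into $P_x$. Then the cells of color $2$ have no queues in the window of round $K+2$, so all $\varphi_{L_i}$ equal $-D$ there. In that round we send all flow of color $1$ from $v$ to $x$ and into $P_x$.

In both rounds the flow passes $v$ and $x$ at offsets in $[-3D,10D)$, so by Lemma~\ref{lem:choice} it takes the only active edges. It enters the first wires of the paths $P_x$ at rate $1$ between the times $(K+1)H$ and $(K+3)H$. Since wires have transit time larger than $2H$, none of it reaches another node before time $(K+3)H$. Up to then, the nodes $w$ are decided and all other nodes are light, as in Case~1.

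From time $(K+3)H$ on, all flow follows its path $P_x$ to the sink. By Lemma~\ref{lem:wiring}(b), it uses active edges and all nodes are decided, whatever queues arise. Forwarding step functions along fixed paths yields step functions. So $f$ is again the only IDE, and it terminates by Observation~\ref{obs:acyclic}.

In both cases $f$ has finitely many phases in bounded intervals, and \eqref{eq:ramp} with $k=2j$ and $s=0$ gives $q_{e_i}((2j+1)H)=D-\xi_i^j$.
\end{proof}

\subsection{Undecidability}

A \emph{two-counter machine} has finitely many states and two counters $n_1,n_2\in\{0,1,2,\dots\}$. A \emph{case} $r$ consists of a state and the information which counters are zero. For every case the machine prescribes a new state and increments $\delta_{r,1},\delta_{r,2}\in\{-1,0,1\}$, where a zero counter is never decreased. It halts by entering a distinguished state, which it never leaves. We use two classical facts, see Minsky~\cite[Chapter~14]{Minsky}. It is undecidable whether a given machine halts when started with the counters $(0,0)$. Moreover, there is one machine for which it is undecidable whether it halts when started with given counters $(\mu,0)$.

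The next lemma is a variant of the theorem of Siegelmann and Sontag~\cite{SS}. We include a proof of the form we need.

\begin{lemma}\label{lem:machine}
From a two-counter machine and an initial configuration one can compute a flagged system $(A,\xi^0)$ that halts if and only if the machine does, and not earlier. The matrix $A$ depends only on the machine. If the initial counters are $(0,0)$, then $\xi^0$ is integral.
\end{lemma}

\begin{proof}
Let $\sigma(s)\coloneqq\max\{0,\min\{1,s\}\}$. Encode a configuration by the indicator vector $p$ of its state and the numbers $\kappa_i\coloneqq2^{-n_i}$. One step of the machine is a composition of four maps $F_1,\dots,F_4$, each an affine map followed by $\sigma$:
\begin{enumerate}
\item Keep $p$ and $\kappa$, and compute $\zeta_i\coloneqq\sigma(2\kappa_i-1)$. This is $1$ if $n_i=0$, and $0$ otherwise.
\item Keep $\kappa$, and compute for each case $r$ the number $\chi_r\coloneqq\sigma(p_{\mathrm{state}(r)}+\zeta_{r,1}+\zeta_{r,2}-2)$. Here $\zeta_{r,i}$ stands for $\zeta_i$ if counter $i$ is zero in case $r$, and for $1-\zeta_i$ otherwise. Then $\chi$ is the indicator vector of the current case.
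\item Keep $\chi$, and compute $\kappa_{r,i}\coloneqq\sigma(2^{-\delta_{r,i}}\kappa_i+2\chi_r-2)$. This is the new value of $\kappa_i$ if $\chi_r=1$, and $0$ otherwise.
\item Output $\sum_r\kappa_{r,i}$ for $i=1,2$ and, for each state, the sum of $\chi_r$ over the cases leading to it.
\end{enumerate}
Now iterate the single map
\[(\omega_0,\omega_1,\omega_2,\omega_3)\mapsto\big(F_4(\omega_3),F_1(\omega_0),F_2(\omega_1),F_3(\omega_2)\big),\]
starting with the code $\omega_0$ of the initial configuration and $\omega_l=F_l(\omega_{l-1})$ for $l=1,2,3$. After $j$ iterations, the block $\omega_0$ encodes the configuration after $\lceil j/4\rceil$ steps.

Since $2\sigma(s)-1=\sat_1(2s-1)$, the substitution $\xi=2\omega-1$ turns this map into an affine map followed by $\sat_1$. An additional coordinate that is constantly $1$ makes the affine map linear. A last coordinate starts at $0$ and in each iteration copies the entry of $\omega_0$ for the halting state, which is $0$ or $1$. For the initial counters $(0,0)$, all initial entries of $\omega$ lie in $\{0,\frac12,1\}$, so $\xi^0$ is integral.
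\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:machine} and Theorem~\ref{thm:simulation} to the fixed machine above with the counters $(\mu,0)$. The matrix $A$ is the same for all $\mu$, so only the breakpoints in \eqref{eq:start} vary. The unique IDE terminates if and only if the machine halts.
\end{proof}

The \emph{price of anarchy} of an instance is the ratio between the largest termination time of an IDE and the least termination time of a feasible flow.

\begin{cor}\label{cor:bound}
Consider planar two-sink instances with unit capacities and transit times whose inflow rates have integer values and integer breakpoints in $[0,\tau(G)]$, and whose IDE is unique and terminates. No computable function of $U$ and $\tau(G)$ bounds their termination time or their price of anarchy.
\end{cor}

\begin{proof}
A machine that halts from $(0,0)$ yields such an instance, as the transit times of one cell already sum to more than $2H$. The termination time is at least the running time of the machine. A computable bound on it would thus decide the halting problem. Sending all flow along fixed simple paths terminates by time $(U+2)\tau(G)$. So a computable bound on the price of anarchy would give one on the termination time.
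\end{proof}

If we give up planarity and unit data, the many sources can be replaced by one. As in~\cite[Theorem~6.4]{GHS}, we let a direct edge to the sink overflow into the network.

\begin{cor}\label{cor:source}
Termination is undecidable for rational instances with a unique IDE and only two commodities, which have a common source and constant inflow rates on a common interval $[0,T)$.
\end{cor}

\begin{proof}
We start with a general fact. Suppose that a node distributes its inflow among a set of edges whose total capacity equals the inflow rate. Suppose also that all these edges are initially active and that the distances from their heads to the sink are constant. Then each edge receives exactly its capacity. To see this, let $\Lambda$ be the largest of the distances to the sink via these edges. If the distances differ, the edges attaining $\Lambda$ receive no flow. At almost all times at which they are equal, they have a common derivative. It cannot be positive, since not every edge can receive more than its capacity. So $\Lambda$ never increases, and no queue exceeds its initial length. By \eqref{eq:queue} the sum of the queues cannot decrease. Hence all queues are constant, which proves the fact.

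Now take an instance from Theorem~\ref{thm:simulation} and put $T\coloneqq2H$. Its inflows are sums of pulses $\one_{[\alpha,\beta)}$ with $1\le\alpha<\beta<T$. Add a source $\hat s$. For each pulse, say of color $c$ at node $z$, let $\ell$ be the distance from $z$ to $t_c$ in the empty network, and put $\nu\coloneqq(T-\beta+\alpha)/(\beta+\ell-1)$. Add a node $z'$ and edges $\hat sz'$, $z't_c$, $z'z$ with transit times $T,1,\beta$ and capacities $\nu+1,\nu,1$. Replace all commodities of color $c$ by one. It enters at $\hat s$ during $[0,T)$, at a rate equal to the total capacity of the edges $\hat sz'$ of its color.

Initially, exactly these edges are active for it at $\hat s$. By the fact above no queue forms while this is so, and hence it remains so during $[0,T)$. Thus $z'$ receives rate $\nu+1$ during $[T,2T)$. The waiting time on $z't_c$ grows at rate $1/\nu$ and reaches $\beta+\ell-1$ at time $2T-\beta+\alpha$. At this moment $z'z$ becomes active, and by the fact above it receives rate $1$ until time $2T$. So the pulse arrives at $z$ during $2T+[\alpha,\beta)$. In particular the old network is empty until time $2T$, as we have used. It contains no edge to a new node, so it carries its unique IDE with a delay of $2T$.
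\end{proof}

\section{Termination of IDE Flows on a Ring}\label{sec:ring}

Theorem~\ref{thm:main} already shows that planarity does not guarantee termination. If more sinks are allowed, a single two-way cycle suffices to trap the flow. In the following instance every commodity shuttles back and forth on its own short stretch of road, steered by a jam that rotates around the ring.

\begin{theorem}\label{thm:ring}
There is an instance on the bidirected cycle with $792$ nodes and unit capacities that has a unique IDE, in which no flow ever reaches its sink.
\end{theorem}

\begin{proof}
In \emph{forward} order, the nodes are $x_0,v_0,w_0,\dots,x_{263},v_{263},w_{263}$, with indices modulo $264$. The transit time is $48$ between $x_j$ and $v_j$ and $120$ between $v_j$ and $w_j$, in both directions. The edge $w_jx_{j+1}$ has transit time $85$, and $x_{j+1}w_j$ has transit time $288$. Commodity $j\in\{0,\dots,263\}$ has the source $v_j$, the sink $w_{j+169}$ and the inflow rate $\one_{[j,j+96)}+\one_{[j+72,j+96)}$.

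\emph{The flow.} Let $s\in[0,264)$ be the residue of $\theta-j$ modulo $264$. We route commodity $j$ as follows. At $v_j$ it goes forward for $s\in[0,96)$ and backward for $s\in[240,264)$. At $w_j$ it goes backward, and at $x_j$ it goes forward.

The edge $v_jw_j$ first receives rate $1$ for $s\in[0,72)$ and rate $2$ for $s\in[72,96)$. So its queue is
\[q(s)\coloneqq\max\{0,\,24-|s-96|\},\]
and flow reaches $w_j$ at rate $1$ for $s\in[120,240)$. It is back at $v_j$ for $s\in[240,264)$ and for $s\in[0,96)$ of the next period. The first of these two parts reaches $x_j$ for $s\in[24,48)$ and returns to $v_j$ for $s\in[72,96)$. Hence the inflow of $v_jw_j$ repeats with period $264$. No other edges have queues.

Extend $q$ periodically to $\IR$. The queue of $v_jw_j$ is $q(\theta-j)$ for $\theta\ge j$ and $0$ before. For $\theta<j$, the value $q(\theta-j)$ is positive only if $\theta<j-144<120$. So from time $120$ on, all queues agree with the periodic pattern.

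\emph{The equilibrium condition.} From $v_j$ there are two simple paths to the sink. The forward path has transit time $120+169\cdot253=42877$, and the backward path has transit time $336+94\cdot456=43200$. The difference is $323$. The backward path has no queues. From time $120$ on, the waiting time on the forward path is
\[W(s)\coloneqq\sum_{i=0}^{169}q(s-i).\]
Thus the forward length minus the backward length is
\[W(s)-323\ \text{ at }v_j,\qquad W(s)-227\ \text{ at }x_j,\qquad W(s)-q(s)-563\ \text{ at }w_j .\]
The function $W$ is linear between consecutive integers. The non-zero values of $q$ at the integers of one period are $1,2,\dots,24,\dots,2,1$, taken at $73,\dots,119$. Summing them gives:
\begin{itemize}
\item On $[120,240]$ we have $W=576$ and $q=0$. So at $w_j$ only the backward edge is active.
\item We have $W(0)=W(264)=323$ and $W>323$ on $[240,264)$. So during this interval only the backward edge is active at $v_j$.
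\item We have $W\le300$ on $[1,96]$, and thus $W<323$ on $(0,96]$. So during this interval only the forward edge is active at $v_j$.
\item We have $W\le1$ on $[24,48]$. So at $x_j$ only the forward edge is active.
\end{itemize}
Before time $120$, the only flow at a node is newly injected flow at $v_j$ with $s\in[0,96)$. It goes forward, and the missing queues only make the forward path shorter.

Hence the flow is an IDE. All nodes are decided at all times, except possibly $v_j$ at $s=0$, when it is light. Lemma~\ref{lem:unique} completes the proof.
\end{proof}

The \emph{underlying graph} of a network is the simple undirected graph obtained by forgetting directions. A class of graphs \emph{guarantees termination} if every IDE terminates in every instance whose underlying graph lies in the class.

\begin{cor}\label{cor:classes}
A class containing a graph with a cycle of length at least $792$ does not guarantee termination. A class that is closed under subdividing edges guarantees termination if and only if it consists of forests.
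\end{cor}

\begin{proof}
Place the instance of Theorem~\ref{thm:ring} on the long cycle. Its extra nodes subdivide the unused connection between $w_0$ and $x_1$, preserving the total transit time in each direction. Give all remaining edges unit capacity and transit times so large that they never lie on a shortest path between nodes of the cycle. The flow above is still an IDE, which proves the first claim and, by subdividing a cycle, one half of the second. In a forest each node has at most one simple path to a given sink, so Observation~\ref{obs:acyclic} applies.
\end{proof}

\section{Computation of IDE Flows in Two-Sink Networks}\label{sec:computation}

In a pulse cell, a route choice affects a queue only after a delay. We now use relay cells, in which it does so immediately. Throughout this section, a relay cell has
\[(\tau_{wv},\nu_{wv})=(2,1),\qquad(\tau_{vx},\nu_{vx})=(1,1),\qquad(\tau_{wy},\nu_{wy})=(3,2),\]
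and its own commodity, which enters at $w$ with rate $2\cdot\one_{[0,2)}$. We apply Lemma~\ref{lem:wiring} with $Q\coloneqq U$. Before time $2$ no flow leaves an edge, so only measured edges can have queues.

For a cell $C$ with controller $m$, put $\pi_C\coloneqq-\Delta_m-q_C$. By Lemma~\ref{lem:wiring}, the edge $wv$ is active for the commodity of $C$ if and only if $\pi_C\ge0$, and $wy$ is active if and only if $\pi_C\le0$. So every IDE satisfies, almost everywhere on $[0,2)$,
\begin{equation}\label{eq:relay}
|q_C'|\le1,\qquad \pi_C>0\ \Rightarrow\ q_C'=1,\qquad \pi_C<0\text{ and }q_C>0\ \Rightarrow\ q_C'=-1 .
\end{equation}

\begin{lemma}\label{lem:copies}
In every IDE, relay cells with the same controller have equal queues on $[0,2]$.
\end{lemma}

\begin{proof}
Let $B$ and $C$ be two such cells. Whenever $q_B>q_C$, we have $q_B>0$ and $\pi_B<\pi_C$, hence $\pi_B<0$ or $\pi_C>0$. In both cases \eqref{eq:relay} gives $(q_B-q_C)'\le0$. As the difference starts at $0$, it never becomes positive. The claim follows by symmetry.
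\end{proof}

\subsection{The Number of Phases}\label{sec:zeno}

\begin{theorem}\label{thm:zeno}
There is a planar two-sink instance with integer capacities and transit times and four commodities, each with inflow rate $2\cdot\one_{[0,2)}$, in which every IDE has infinitely many phases in $[0,3/2)$.
\end{theorem}

\begin{proof}
Take two units $1$ and $2$, with these colors and with biases $0$ and $-3$. Each controls two relay cells that are read by the other unit. The cells controlled by unit $1$ have sign $+1$, and those controlled by unit $2$ have sign $-1$. Fix an IDE. By Lemma~\ref{lem:copies}, the cells of unit $i$ have common values $q_i$ and $\pi_i$, and
\[\pi_1=2q_2-q_1,\qquad\pi_2=3-2q_1-q_2 .\]

Suppose that $\pi=(0,r)$ with $r>0$ at some time. As long as $\pi_2>0$, \eqref{eq:relay} gives $q_2'=1$ and so $\pi_1'\ge1$. Hence $\pi_1$ is positive, $q_1'=1$ and $\pi'=(1,-3)$. So $\pi$ moves on a straight line to $(r/3,0)$, which takes time $r/3$. As $\pi(0)=(0,3)$, we obtain $\pi(1)=(1,0)$.

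We have $5q_1=6-\pi_1-2\pi_2$ and $5q_2=3+2\pi_1-\pi_2$. So both queues are positive in the region $|\pi_1|+|\pi_2|<3/2$. There the dynamics satisfy
\[\pi'=\begin{pmatrix}-1&2\\-2&-1\end{pmatrix}q',\qquad q'\in[-1,1]^2,\qquad q_i'=\sgn\pi_i\ \text{ if }\pi_i\ne0 .\]
These conditions are invariant under rotating both $\pi$ and $q'$ by a right angle. The previous argument therefore applies on each half-axis. So $\pi$ stays in the region and runs through the points $(1,0)$, $(0,-\frac13)$, $(-\frac19,0)$, $(0,\frac1{27}),\dots$, where consecutive segments take the times $\frac13,\frac19,\frac1{27},\dots$. On them, $q'$ cycles through $(1,-1)$, $(-1,-1)$, $(-1,1)$ and $(1,1)$. Hence the inflow rate of each measured edge alternates infinitely often between $2$ and $0$ before time $\sum_{k\ge0}3^{-k}=3/2$.
\end{proof}

On this instance, no algorithm that extends an IDE phase by phase reaches time $3/2$, regardless of how it chooses the extensions.

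\subsection{The Complexity of One Phase}

We recall the equations that determine a phase~\cite[Definition~5.1]{GHS}. We are given a network, the sinks, queue lengths $q_e$ and node inflows $b_{i,v}$, all numbers being rational. The queues determine the active edge sets $E^i$. Nodes that cannot reach $t_i$ have no inflow of commodity $i$ and are ignored for it. Let $g_e(r)\coloneqq r-\nu_e$ if $q_e>0$, and $g_e(r)\coloneqq\max\{r-\nu_e,0\}$ otherwise. An \emph{IDE thin flow} consists of rates $r_{i,e}\ge0$, vanishing for $e\notin E^i$, and slopes $a_{i,v}$ with $a_{i,t_i}=0$. With
\[\eta_{i,e}\coloneqq\frac{g_e\big(\sum_jr_{j,e}\big)}{\nu_e}+a_{i,v'}\qquad\text{for }e=vv'\in E^i,\]
they must satisfy, for all $i$, all $v\ne t_i$ and all $e\in\delta_v^+\cap E^i$,
\begin{equation}\label{eq:thin}
\sum_{e'\in\delta_v^+}r_{i,e'}=b_{i,v},\qquad a_{i,v}=\min_{e'\in\delta^+_v\cap E^i}\eta_{i,e'},\qquad r_{i,e}>0\ \Rightarrow\ \eta_{i,e}=a_{i,v}.
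\end{equation}

\begin{theorem}\label{thm:ppad}
Computing an IDE thin flow is PPAD-complete. It is PPAD-hard already at time $0$ in planar two-sink instances with capacities in $\{1,2\}$.
\end{theorem}

We use two known results. Etessami and Yannakakis~\cite{EY} proved that computing an exact fixed point of a map from a rational box to itself is in PPAD, provided the map is given by a circuit with rational constants and gates for addition, maximum, minimum and multiplication by rational constants.

Deligkas, Fearnley, Hollender and Melissourgos~\cite[Theorem~2.1]{DFHM} proved that the following problem, \textsc{Pure-Circuit}, is PPAD-complete. Each of finitely many variables is the output of exactly one gate, and values in $\{0,1,\bot\}$ satisfying all gates are sought. A NOR gate has two inputs. It must output $1$ if both are $0$, and $0$ if one of them is $1$. A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$, and both must equal the input if the input lies in $\{0,1\}$.

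\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
\emph{Hardness.} Let $\sigma(s)=\max\{0,\min\{1,s\}\}$ as before. Replace a NOR gate with inputs $z,z'$ by the function $\sigma(1-z-z')$. As in~\cite{DFHM}, replace a PURIFY gate with input $z$ by the functions $\sigma(2z)$ and $\sigma(2z-1)$. This gives a system
\begin{equation}\label{eq:fixed}
z_i=\sigma\Big(\sum_{l=0}^n\alpha_{il}z_l\Big)\quad(1\le i\le n),\qquad z_0\coloneqq1,
\end{equation}
with coefficients in $\{-1,0,1,2\}$. Any solution solves the \textsc{Pure-Circuit} instance if values in $(0,1)$ are read as $\bot$.

Take units $L_1,\dots,L_n$ of color $1$ and $S_0,\dots,S_n$ of color $2$. The unit $S_0$ has bias $-1$, and all others have bias $0$. For $i\ge1$, create one relay cell with controller $L_i$, reader $S_i$ and sign $-1$. For $i\ge1$ and $l\ge0$, create $|\alpha_{il}|$ relay cells with controller $S_l$, reader $L_i$ and sign $-\sgn\alpha_{il}$. Lemma~\ref{lem:wiring} yields the instance in polynomial time.

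Consider a thin flow at time $0$, when all queues are empty. For a cell $C$, let $\rho_C\in[0,1]$ be the value of $g_e$ on its measured edge. On all other edges this value is $0$. In a cell controlled by $S_0$, only $wv$ is active at $w$, so $\rho_C=1$. In a cell $C$ with any other controller $m$, both $wv$ and $wy$ are active. By Lemma~\ref{lem:wiring}, each of them has a unique active continuation to the sink, namely via $P_x$ and via $P_y$. Summing the slopes along these paths gives, for the commodity of $C$,
\[\eta_{wv}-\eta_{wy}=\rho_C-\psi_m,\qquad\text{where }\psi_m\coloneqq-\sum_{B\text{ read by }m}\epsilon_B\,\rho_B .\]
If $\rho_C<\psi_m$, then by \eqref{eq:thin} all flow enters $wv$ and $\rho_C=1$. If $\rho_C>\psi_m$, then no flow enters $wv$ and $\rho_C=0$. So $\rho_C=\sigma(\psi_m)$ in all cases.

Let $z_i$ be the value $\rho_C$ of the cell controlled by $L_i$. The cells controlled by $S_i$ then have the value $\sigma(z_i)=z_i$. Hence $\psi_{L_i}=\sum_l\alpha_{il}z_l$, and $z$ solves \eqref{eq:fixed}.

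\emph{Membership.} The non-negative rates on active edges that satisfy the first condition in \eqref{eq:thin} form a product $R$ of scaled simplices. Since each $E^i$ is acyclic, the second condition defines $a$ and $\eta$ recursively as functions of $r$, by a circuit of the permitted type. Let $\Pi$ be the Euclidean projection onto $R$. The equation
\[r=\Pi\big(r-\eta(r)\big)\]
holds if and only if $r$ minimizes the linear function $r'\mapsto\eta(r)^\top r'$ over $R$. This is the third condition in \eqref{eq:thin}.

The projection of a vector $y$ onto $\{r\ge0:\sum_er_e=b\}$ has the entries $\max\{0,y_e-\vartheta\}$, where $\vartheta=\max_{k\ge1}(Y_k-b)/k$ and $Y_k$ is the sum of the $k$ largest entries of $y$. These sums can be computed by a sorting network of maximum and minimum gates. So $r\mapsto\Pi(r-\eta(r))$ is given by a permitted circuit of polynomial size, and it maps any box containing $R$ to itself. The result of~\cite{EY} applies.
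\end{proof}

If an IDE has constant edge inflow rates on some interval $[0,\varepsilon)$, then these rates and the right derivatives of the distances to the sinks satisfy \eqref{eq:thin}. The hardness is therefore not tied to one algorithm. It applies to every method that outputs the first phase of an exact right-constant IDE.

\section{Summary and Open Problems}

With one sink, IDE flows always terminate and can be constructed in finitely many phases, each of which is easy to compute. We have shown that all three properties are lost with a second sink, even in planar networks: termination is undecidable, phases can accumulate, and a single phase is PPAD-complete. With many sinks, termination already fails on a two-way ring.

Several questions remain. Our simulation stores its counters in exponentially small time shifts, and it would be interesting to understand termination when travelers perceive waiting times only up to a fixed error. The ring in Theorem~\ref{thm:ring} uses many sinks and transit times that depend on the direction. We do not know whether either feature is needed, or whether termination is decidable on rings. Finally, Theorems~\ref{thm:zeno} and~\ref{thm:ppad} concern exact equilibria. They leave open how the cost of computing an approximate IDE must grow with the required precision.

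\end{document}
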